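\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}\newcommand{\fz}{\mathfrak z}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}\newcommand{\cW}{\mathcal W}
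\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathsf H}\newcommand{\hh}{\mathsf h}\newcommand{\bb}{\mathsf b}
\newcommand{\bd}{\mathbf d}\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\U}{U}

\title{Discrete decomposition of semibounded projective\\
representations of Hilbert--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeb and Russo proved that the norm continuous unitary representations of a
connected Hilbert--Lie group $G$ decompose discretely if the coroots are bounded
and the connected center has countably many characters. We show that the exact
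condition is boundedness of the coroots together with discreteness of
$\Hom(G,\T)$. The same condition gives the discrete decomposition of a much
larger class: all semibounded projective representations that are covariant
for an arbitrary one-parameter group of automorphisms. No separability is
needed, and the generator may be unbounded and have continuous spectrum.

The irreducible summands are extremal weight representations. For separable $G$
we determine exactly which weights occur; unbounded ones are among them.
For the Hilbert--Schmidt unitary group we deduce which pairs of a cocycle and
a generator admit semibounded representations, answering a question of Neeb
and Russo.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{Hilbert--Lie algebra} is a real Hilbert space $\g$ with a continuous Lie
bracket for which all operators $\ad x$ are skew-symmetric. A \emph{Hilbert--Lie
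group} is a Lie group $G$ with such a Lie algebra. Examples are the compact Lie
groups and the groups $\U_2(\sH)$ of unitary operators $g$ for which $g-\1$ is
Hilbert--Schmidt. Every unitary representation of a compact connected Lie group
is a direct sum of highest weight representations. This fails for $\U_2(\sH)$,
which has factor representations of types II and III (\cite{Bo80}), so
one asks for natural classes of representations in which it remains true.

For simple $\g$, the \emph{bounded}, i.e., norm continuous, representations form
such a class (\cite{Ne98,Ne04,Ne12}). The first main theorem of Neeb and Russo
\cite[\S3.2]{NR24} extends this to all connected $G$ for which the set
$\Delta^\vee$ of coroots is bounded and the character group of the connected center
$Z(G)_e$ is countable. They also show that the condition on $\Delta^\vee$ is
needed. They then turn to projective representations that are covariant for
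a one-parameter group $\alpha$ of automorphisms. Here the natural condition is
\emph{semiboundedness} on the Lie group $G^\infty\rtimes_\alpha\R$, where
$G^\infty$ is the group of $\alpha$-smooth elements. For $G=\U_2(\sH)$ they
discuss examples coming from bounded extremal weights, but obtain no
decomposition theorem. Irreducible semibounded representations have
been classified for the restricted unitary groups and other hermitian Lie groups
in \cite{Ne12}, and for Hilbert--loop groups in \cite{Ne14}; in both cases
$\alpha$ is periodic. Marquis and Neeb \cite{MN16} determine which
highest weight modules with a bounded weight have positive energy for a diagonal
generator.

Section~\ref{sec:2} fixes the setting and provides approximation results for the
generator of $\alpha$, based on von Neumann's proof of the Weyl--von Neumann
Theorem.

Section~\ref{sec:3} contains our main result, Theorem~\ref{thm:main}. For any
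connected Hilbert--Lie group, all bounded representations decompose discretely
if and only if
\begin{equation}\tag{D}\label{eq:D}
 \Delta^\vee\text{ is bounded}\quad\text{and}\quad
 X(G):=\Hom(G,\T)\text{ is norm discrete in }\g',
\end{equation}
and this holds if and only if, for every $\alpha$, all semibounded projective
representations of $G^\infty\rtimes_\alpha\R$ decompose discretely on $G^\infty$.
The summands are extremal weight representations, and each of them has a unique
ground state with a spectral gap after an inner perturbation of $\alpha$. The
decomposition theorem of \cite{NR24} is contained in the case of trivial $\alpha$.

Convexity was already used in \cite{Ne98,Ne04} to find extremal weights of
bounded representations. We apply it to the ground state energy, which is a
concave function of the perturbation. Near a point of Fr\'echet
differentiability, all states of low energy have almost the same momentum. On a
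compact subgroup, integrality then forces them to have exactly the same weight.
The estimate does not depend on the subgroup, so we can pass to the limit.

In Section~\ref{sec:4} we classify the summands when $\alpha$ fixes a maximal
abelian subalgebra. For separable $\g$ this can always be arranged by an inner
perturbation. The weights that occur are characterized by a polynomial inequality
between their values on coroots and the eigenvalues of the generator
(Theorem~\ref{thm:class}). Their construction rests on an energy estimate that is
uniform in the rank.

Section~\ref{sec:5} answers the question of \cite[\S6.2]{NR24} on the relation
between the cocycle and the generator for $G=\U_2(\sH)$. Up to a coboundary, the
operator defining the cocycle must be a monotone integer-valued function of the
generator that does not jump on the essential spectrum, and this is also
sufficient (Theorem~\ref{thm:cocycle}).

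\section{Hilbert--Lie groups and their flows}\label{sec:2}

We recall the structure theory in Subsection~\ref{ss:21} and treat one-parameter
groups of automorphisms in Subsection~\ref{ss:22}. The representations to be
studied are introduced in Subsection~\ref{ss:23}. Throughout, $G$ is a connected
Hilbert--Lie group, and scalar products are linear in the second argument.

\subsection{Preliminaries}\label{ss:21}

For the following facts see \cite{Sch60,Sch61} and \cite[\S2]{NR24}. We have
$\g=\fz\oplus\fs$, where $\fz$ is the center and $\fs$ is the Hilbert direct sum of
the simple ideals $\g_j$. Each $\g_j$ is a compact simple Lie algebra or, up to a
scaling of the norm, equal to $\fu_2(\sH)$ for an infinite-dimensional Hilbert
space over $\K\in\{\R,\C,\mathbb H\}$. We fix $c>0$ with
$\|[x,y]\|\le c\|x\|\|y\|$.

A maximal abelian subalgebra $\ft$ defines an orthogonal root decomposition of
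$\g_\C$, with root system $\Delta$ and Weyl group $\cW$. For a unit vector
$x_\beta$ in the root space of $\beta\in\Delta$, we have
\begin{equation}\label{eq:roots}
 [x_\beta,x_\beta^*]=\tfrac12\|\beta\|^2\beta^\vee,\qquad
 \|\beta^\vee\|=2/\|\beta\|,\qquad \|\beta\|\le c.
\end{equation}
The norm of the bracket of $\g_j$ is the length of its long roots. We write $M$
for the supremum of the norms of the coroots, taken over all choices of $\ft$. As
the root lengths in a simple ideal differ at most by a factor $\sqrt3$, we have
$M<\infty$ if and only if $\Delta^\vee$ is bounded for one $\ft$.

Let $\g_\alg\subseteq\fs$ be the real form of the Lie algebra generated by the
root spaces, and $\ft_\alg:=\ft\cap\g_\alg$. Then $\g_\alg$ is a directed union of
finite-dimensional semisimple $\ft$-invariant subalgebras $\fk$ with Cartan
subalgebra $\fk\cap\ft$. We call them \emph{root subalgebras}. Let $\cP$ be the
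group of linear functionals $\lambda$ on $(\ft_\alg)_\C$ with
$\lambda(\Delta^\vee)\subseteq\Z$. For $\lambda\in\cP$, the \emph{extremal weight
module} $(\rho_\lambda,V_\lambda)$ is the unitary $\g_\alg$-module generated by a
unit vector $v_\lambda$ of weight $\lambda$ with
\begin{equation}\label{eq:extremal}
 \rho_\lambda(x_\beta)v_\lambda=0\quad\text{whenever}\quad\lambda(\beta^\vee)\ge0.
\end{equation}
It is the union of the finite-dimensional irreducible $\fk$-modules
$U(\fk_\C)v_\lambda$. If $\mu\in\cW\lambda$, then $V_\mu\cong V_\lambda$; otherwise
the two modules have different weight sets (\cite[\S I]{Ne98}).

Let $S$ be the integral subgroup of $\fs$ and $\Gamma:=\{z\in\fz:\exp z\in S\}$.
Every character of $G=\exp(\fz)S$ is trivial on $S$. Differentiation therefore
identifies the character group with a closed subgroup of $\fz'$:
\begin{equation}\label{eq:X}
 X(G)=\{\mu\in\fz':\mu(\Gamma)\subseteq2\pi\Z\}.
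\end{equation}

\begin{rem}
If $Z(G)_e$ has countably many characters, then $X(G)$ is countable, hence
discrete by Baire's Theorem. So the hypotheses of \cite[\S3.2]{NR24} imply
\eqref{eq:D}. The converse fails even for separable groups. Let $\sH$ be
complex, let $\zeta$ generate $\pi_1(\U_2(\sH))\cong\Z$, and put
$G:=(\R\times\widetilde\U_2(\sH))/\la(1,\zeta)\ra$. Then $Z(G)_e\cong\R$, whereas
$\Gamma=\Z$ and $X(G)=2\pi\Z$.
\end{rem}

\subsection{One-parameter groups of automorphisms}\label{ss:22}

A \emph{flow} is a continuous action $\alpha$ of $\R$ on $G$ by automorphisms. We
write $e^{tD}$ for the induced action on $\g$. Its smooth vectors form a
Fr\'echet--Lie algebra $\g^\infty$ with the norms
\[ \|x\|_m^2:=\sum_{k=0}^m\|D^kx\|^2,\qquad m\in\N_0. \]
By the Leibniz rule, the bracket is continuous for each of these norms. We shall
use that a flow-invariant subspace of $\g^\infty$ which is dense in $\g$ is dense
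in $\g^\infty$ (\cite{Po72}).

The Baker--Campbell--Hausdorff product $*$ is equivariant, so it restricts to a
smooth local multiplication on $\g^\infty$. This makes
$G^\infty:=\la\exp\g^\infty\ra$ a locally exponential Fr\'echet--Lie group. The
group $G^\infty\rtimes_\alpha\R$ is a Lie group with an exponential function and
with Lie algebra $\g^\infty\rtimes\R\bd$, where $\ad\bd=D$ (cf.\ \cite{MN18},
\cite[\S5.2]{NR24}). For $x\in\g^\infty$, the \emph{inner perturbation}
\[ D_x:=D+\ad x \]
has the same Fr\'echet space of smooth vectors as $D$. It leads to an isomorphic
semidirect product, in which $\bd+x$ takes the place of $\bd$.

\begin{lem}\label{lem:flow}
If $X(G)$ is discrete, then every flow fixes $\fz$ pointwise, preserves each
simple ideal and is isometric on $\g$. Moreover,
$\exp\Gamma\subseteq S^\infty:=\la\exp\fs^\infty\ra$, where
$\fs^\infty:=\fs\cap\g^\infty$.
\end{lem}

\begin{proof}
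The flow lifts to $\widetilde G=\fz\times\widetilde S$, where it fixes the discrete
subgroup $\pi_1(G)$ pointwise. Hence it fixes $\Gamma$, which is the projection of
$\pi_1(G)$ to $\fz$. The span of $\Gamma$ is dense in $\fz$, because otherwise
$X(G)$ contains a line. The flow permutes the pairwise orthogonal simple ideals,
so by continuity it preserves each of them. Automorphisms of simple
Hilbert--Lie algebras are isometric (\cite[\S2.2]{NR24}).

Let $z\in\Gamma$. As $S^\infty$ is dense in the Banach--Lie group $S$, we have
$\exp z=g\exp x$ with $g\in S^\infty$ and $x\in\fs$ as small as we like. Then
$\exp x$ has a smooth orbit in $G$, so that $x\in\fs^\infty$.
\end{proof}

Part (a) of the next lemma is the basic step in von Neumann's argument
\cite{JvN35}. For a quaternionic Weyl--von Neumann theorem as in (c), see also
\cite{Ra15}.

\begin{lem}\label{lem:approx}
Let $D$ generate an isometric flow that fixes $\fz$ pointwise.
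\begin{itemize}
\item[\rm(a)] For each finite set $F\subseteq\fs^\infty$ and each $0$-neighborhood
$U\subseteq\fs^\infty$, there are $x\in U$ and a finite-dimensional semisimple
subalgebra $\fk\subseteq\fs^\infty$ with $D_x\fk\subseteq\fk$ and
$F\subseteq\fk+U$, whose coroots have norm at most $M$.
\item[\rm(b)] For each $\delta>0$, there is a generator $D'$ of an isometric flow
on $\g$, commuting with the given one, such that $\|D-D'\|<\delta$ and $\ker D'$
contains a maximal abelian subalgebra of $\g$.
\item[\rm(c)] If $\g$ is separable, there are arbitrarily small $x\in\g^\infty$ for
which $\ker D_x$ contains a maximal abelian subalgebra of $\g$.
\end{itemize}
\end{lem}

\begin{proof}
On a finite-dimensional simple ideal, $D$ is inner and annihilates a Cartan
subalgebra. On an ideal $\fu_2(\sH)$, the flow is conjugation with $e^{ta}$ for a
skew-adjoint $\K$-linear operator $a$ (cf.\ \cite[\S\S2.2,~4]{NR24}). Let $a=J|a|$
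be its polar decomposition, so that $J^3=-J$. If $|a|$ has pure point spectrum,
then $\sH$ is an orthogonal sum of $a$-invariant $\K$-lines or, for $\K=\R$, of
invariant planes and at most one line. In this case $a$ commutes with a maximal
abelian subalgebra.

(a) The sum of the $\g_j^\infty$ is dense in $\fs^\infty$, so we may assume that
$\fs=\fu_2(\sH)$. Consider the elements of finite rank, traceless if $\K=\C$,
whose range lies in a bounded spectral subspace of $|a|$. They form a dense
invariant subspace, so we may assume that $F$ consists of such elements. Choose
linearly independent vectors $v_1,\dots,v_r$, $r\ge5$, in the spectral subspace of
some interval $[0,R)$, whose span contains the ranges of the elements of $F$.

Divide $[0,R)$ into $n$ intervals $[t_l,t_l+R/n)$ with spectral projections $Q_l$.
Let $p_l$ be the projection onto the $J$-invariant $\K$-span of the vectors
$J^kQ_lv_i$, $k=0,1,2$, and put $p:=\sum_lp_l$. Since
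$(\1-p)ap_l=(\1-p)(a-t_lJ)p_l$, we have
\[ \|(\1-p)ap\|_{\rm HS}^2\le n\cdot3r\cdot(R/n)^2. \]
The element $x:=-(\1-p)ap-pa(\1-p)$ satisfies $\|D^kx\|\le(2R)^k\|x\|$. Hence
$x\in U$ for large $n$, and $a+x$ commutes with $p$. Now take for $\fk$ the
commutator algebra of $\fu(p\sH)$. It contains $F$, and its coroots are coroots
of $\g$ for a suitable $\ft$.

(b) On each infinite-dimensional simple ideal, replace $a$ by
$J\,\frac\delta4\lfloor\frac4\delta|a|\rfloor$.

(c) For $\K=\C$, apply the Weyl--von Neumann Theorem on each spectral subspace of
$-ia$ belonging to an interval $(n,n+1]$, using perturbations whose
Hilbert--Schmidt norms have a small sum. Their direct sum $x$ satisfies
$\|D^kx\|\le\|x\|$ for all $k$, and $a+x$ has pure point spectrum. For $\K=\R$ or
$\mathbb H$, pass to the complexification or to the underlying complex space. There
$\K$-linearity means commuting with an antiunitary operator $\tau$ with
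$\tau^2=\pm\1$, and $\tau$ exchanges the positive and the negative spectral
subspace of $-ia$. Construct $x_+$ as before on the positive one and put
$x:=x_++\tau x_+\tau^{-1}$. Finally, sum over the countably many simple ideals.
\end{proof}

\subsection{Semibounded projective representations}\label{ss:23}

A smooth projective unitary representation of $G^\infty\rtimes_\alpha\R$ is the
same as a smooth unitary representation $(\pi,\cH)$ of a central Lie group
extension $\widehat G$ by $\T$, with $\pi(z)=z\1$ on $\T$ (\cite{JN19}). We write
$G^\sharp\subseteq\widehat G$ for the preimage of $G^\infty$ and $\cH^\infty$ for
the space of smooth vectors. With a continuous linear section $\sigma$ of the Lie
algebra extension we put, for $x\in\g^\infty$,
\[ A(x):=-i\,d\pi(\sigma x),\qquad
 H_x:=-i\,\overline{d\pi(\sigma(\bd+x))},\qquad E(x):=\inf\Spec(H_x). \]
The space $\cH^\infty$ is a core for each of the selfadjoint operators $H_x$.

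\begin{defn}
We call $\pi$ \emph{semibounded} if the operators $-i\,d\pi(y)$ are uniformly
bounded below for $y$ in a non-empty open subset of the Lie algebra of
$\widehat G$. Let $\cO_\pi\subseteq\g^\infty$ be the set of points near which $E$
is bounded below. We call $\pi$ \emph{positively semibounded} if
$\cO_\pi\ne\emptyset$.
\end{defn}

A representation is semibounded if and only if it is positively semibounded for
$(\alpha_t)$ or for $(\alpha_{-t})$. By the theorem on smooth vectors of Neeb,
Salmasian and Zellner \cite[\S3]{NSZ17},
\begin{equation}\label{eq:NSZ}
 \cH^\infty=\bigcap_{n\in\N}\cD(H_x^n)\quad\text{for}\quad x\in\cO_\pi.
\end{equation}

The central extension splits uniquely over each finite-dimensional semisimple
subalgebra $\fk\subseteq\g^\infty$. So there is a unique representation $\rho$ of
$\fk$ on $\cH^\infty$ with $\rho(y)\in iA(y)+i\R\1$, and it integrates to the simply
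connected compact group of $\fk$. If $\g_\alg\subseteq\g^\infty$, these
representations combine to one of $\g_\alg$. We call $\pi|_{G^\sharp}$ an
\emph{extremal weight representation} if $A(\fz)\subseteq\R\1$ and, for some $\ft$
with $\fz+\g_\alg$ dense in $\g^\infty$, the module $(\rho,\cH^\infty)$ contains a
copy of some $V_\lambda$ that is dense in $\cH$.

\section{Discrete decomposition}\label{sec:3}

The key to this section is Proposition~\ref{prop:scalar}: under condition
\eqref{eq:D}, and for suitable $x$, all unit vectors of low energy define the same
state of $G^\sharp$. In Subsection~\ref{ss:32} we show that \eqref{eq:D} cannot
be weakened, and in Subsection~\ref{ss:33} we derive the main theorem.

\subsection{The subspace of low energy}

In this subsection we assume \eqref{eq:D}, so that Lemma~\ref{lem:flow} applies,
and $\pi$ is a non-zero positively semibounded representation. For a given
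$\delta>0$ and $x\in\cO_\pi$, let $P_x\neq0$ be the spectral projection of $H_x$
for the interval $(-\infty,E(x)+\delta)$. Its range lies in $\cH^\infty$ by
\eqref{eq:NSZ}.

\begin{lem}\label{lem:slice}
For each $\eps>0$ there are $\delta>0$ and a non-empty open set
$\cN\subseteq\cO_\pi$, on which $E$ is continuous, such that
\[ |\la v,A(y)v\ra-\la w,A(y)w\ra|\le\eps\|y\| \]
for all $x\in\cN$, all $y\in\ker D_x$ and all unit vectors $v,w\in P_x\cH$.
\end{lem}

\begin{proof}
After an inner perturbation we may assume that $0\in\cO_\pi$. Then $E$ is bounded
below on a ball $\|x\|_m<r$. We choose $r$ so small that
$\|[x,y]\|_m\le\frac12\|y\|_m$ for $x$ in this ball. If $D_xy=0$, then
$\|y\|_m\le\|y\|+\|Dy\|_m\le\|y\|+\frac12\|y\|_m$, so that $\|y\|_m\le2\|y\|$. Now
apply Lemma~\ref{lem:app} with $\eta=\eps/2$ to the pre-Hilbert space
$(\g^\infty,\|\cdot\|_m)$ and the affine functions $x\mapsto\la v,H_xv\ra$, where
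$v$ runs through the smooth unit vectors.
\end{proof}

\begin{prop}\label{prop:scalar}
There are $\delta>0$ and a non-empty open set $\cN\subseteq\cO_\pi$ with
\[ P_x\pi(g)P_x\in\C P_x\quad\text{for all}\quad x\in\cN,\ g\in G^\sharp. \]
\end{prop}

\begin{proof}
By \eqref{eq:D} there is an $\eps>0$ with $\eps M<1$ and $\|\mu\|>2\eps$ for all
non-zero $\mu\in X(G)$. Take $\delta$ and $\cN$ from Lemma~\ref{lem:slice} and let
$x\in\cN$.

\smallskip\noindent
\textbf{Step 1:} Let $\fk\subseteq\fs^\infty$ be a $D_x$-invariant
finite-dimensional semisimple subalgebra whose coroots have norm at most $M$. We
prove the assertion for $g$ lying over $\la\exp\fk\ra$. We have $D_x|_\fk=\ad h$
for some $h\in\fk$. Choose a Cartan subalgebra $\mathfrak a\ni h$ of $\fk$.
Uniqueness of the splitting gives
\begin{equation}\label{eq:cov}
 e^{itH_x}\rho(y)e^{-itH_x}=\rho(e^{t\ad h}y)\quad\text{for}\quad y\in\fk_\C.
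\end{equation}
Thus $P_x\cH$ is invariant under the torus of $\mathfrak a$, hence a direct sum of
weight spaces. If $\mu$ and $\nu$ are weights occurring in it, then
Lemma~\ref{lem:slice} with $y=i\beta^\vee$ yields
$|(\mu-\nu)(\beta^\vee)|\le\eps M<1$ for every root $\beta$ of $\fk$. These numbers
are integers, so $\mu=\nu$.

If $-i\beta(h)\le0$, then \eqref{eq:cov} shows that $\rho(x_\beta)$ does not raise
the energy, so it maps $P_x\cH$ into itself. Since it changes the weight, it
annihilates $P_x\cH$. These roots include a negative system of $\fk$. Therefore
$P_x\cH$ consists of lowest weight vectors of one weight $\mu$. In other words, it
lies in the subspace $v_\mu\otimes\mathcal M$ of an isotypic component
$V_\mu\otimes\mathcal M$, and the assertion follows.

\smallskip\noindent
\textbf{Step 2:} Let $g$ lie over $\exp y_1\cdots\exp y_r\in S^\infty$. We apply
Lemma~\ref{lem:approx}(a) to $D_x$ and $F=\{y_1,\dots,y_r\}$. This gives
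$x_n\to x$ in $\cN$, subalgebras $\fk_n$ as in Step~1 that are invariant under
$D_{x_n}$, and elements $g_n\to g$ of $G^\sharp$ lying over $\la\exp\fk_n\ra$. By
Step~1, $P_{x_n}\pi(g_n)P_{x_n}=z_nP_{x_n}$ with $|z_n|\le1$, and we may assume
that $z_n\to z$. Let $f$ be a continuous function with compact support in
$(-\infty,E(x)+\delta)$. As $E(x_n)\to E(x)$, we have for large $n$
\[ f(H_{x_n})\pi(g_n)f(H_{x_n})=z_nf(H_{x_n})^2. \]
On the common core $\cH^\infty$ we have $H_{x_n}\to H_x$ pointwise. This implies
strong resolvent convergence, so that $f(H_{x_n})\to f(H_x)$ strongly. Hence
$f(H_x)\pi(g)f(H_x)=zf(H_x)^2$. Letting $f$ increase to the characteristic
function of the interval, we obtain $P_x\pi(g)P_x=zP_x$.

\smallskip\noindent
\textbf{Step 3:} Let $z\in\fz$. As $z$ is central in $\g^\infty\rtimes\R\bd$,
conjugation with $\pi(\exp\sigma z)$ adds to each operator $-i\,d\pi(y)$ a real
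constant that depends linearly on $y$. This constant vanishes whenever the
operator is bounded below, hence on an open set, hence for all $y$. So
$\exp\sigma z$ is central in $\widehat G$.

Consequently the operators $A(z)$, $z\in\fz$, restrict to commuting bounded
selfadjoint operators on $P_x\cH$. By Lemma~\ref{lem:slice}, any two points
$\mu,\nu$ of their joint spectrum satisfy $\|\mu-\nu\|\le2\eps$. For $z\in\Gamma$,
Lemma~\ref{lem:flow} and Step~2 show that $\pi(\exp\sigma z)$ is scalar on
$P_x\cH$. Thus $\mu-\nu\in X(G)$ by \eqref{eq:X}, and so $\mu=\nu$. This means that
$\fz$ acts on $P_x\cH$ by scalars. Since $G^\infty=\exp(\fz)S^\infty$, the proof is
complete.
\end{proof}

The irreducibility in the next lemma is the familiar consequence of the
uniqueness of the vacuum.

\begin{lem}\label{lem:ground}
Let $x\in\cO_\pi$ and let $\Omega$ be a unit vector that is cyclic for $G^\sharp$,
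with $H_x\Omega=0$ and $H_x\ge\delta>0$ on $\Omega^\perp$. Then $\pi|_{G^\sharp}$ is
an irreducible extremal weight representation. More precisely, let $D'$ be as in
Lemma~{\rm\ref{lem:approx}(b)} for $D_x$ and $\delta$, and let
$\ft\subseteq\ker D'$ be maximal abelian in $\g$. Then $\Omega$ is the vector
$v_\lambda$ of a dense submodule $V_\lambda$.
\end{lem}

\begin{proof}
Put $U_t:=e^{itH_x}$. For $T\in\pi(G^\sharp)'$ and $g\in G^\sharp$ we have
\[ \la T^*\Omega,U_t\pi(g)\Omega\ra=\la\pi(g)^*\Omega,U_{-t}T\Omega\ra. \]
The left side is the Fourier transform of a measure on $[0,\infty)$ and the right
side that of a measure on $(-\infty,0]$. So both are constant, and
$T^*\Omega\in\ker H_x=\C\Omega$. Hence $T$ is scalar. By Step~3 above, $\fz$ then
acts by scalars.

The operators $D'$ and $D_x$ have the same Fr\'echet space of smooth vectors, so
$\fz+\g_\alg$ is a dense subspace of $\g^\infty$. The continuous linear map
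\begin{equation}\label{eq:B}
 B\colon\g^\infty_\C\to\Omega^\perp,\qquad
 B(y):=A(y)\Omega-\la\Omega,A(y)\Omega\ra\Omega
\end{equation}
intertwines $e^{tD_x}$ with $U_t$. It therefore vanishes on every $y$ whose
spectral support for $-iD_x$ is a compact subset of $(-\infty,\delta)$. Write
$D'x_\beta=i\chi(\beta)x_\beta$. As $\|D_x-D'\|<\delta$, we get $B(\ft)=0$, and
$B(x_\beta)=0$ if $\chi(\beta)\le0$. So $\Omega$ is a weight vector for some
$\lambda\in\cP$, and comparing weights gives $\rho(x_\beta)\Omega=0$ for
$\chi(\beta)\le0$.

If $\rho(x_\beta)\Omega\ne0$, it follows that $\rho(x_\beta^*)\Omega=0$, and
\eqref{eq:roots} leads to
\begin{equation}\label{eq:norm}
 \|\rho(x_\beta)\Omega\|^2=-\tfrac12\|\beta\|^2\lambda(\beta^\vee).
\end{equation}
Hence $\lambda(\beta^\vee)<0$. This proves \eqref{eq:extremal}, so $\Omega$
generates a copy of $V_\lambda$. Its closure is invariant under the lifts of
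$\exp(\fz+\g_\alg)$, hence under $G^\sharp$, and thus equals $\cH$.
\end{proof}

\subsection{Representations without irreducible subrepresentations}\label{ss:32}

For unbounded coroots, the following is a variant of the infinite tensor product
construction in \cite[\S3.3]{NR24}. It also produces covariant examples.

\begin{prop}\label{prop:converse}
If \eqref{eq:D} fails, then $G$ has a non-zero bounded representation without
irreducible subrepresentations. If a flow $\alpha$ is trivial on $\fz$ and norm
continuous on each simple ideal, this representation can be chosen so that its
restriction to $G^\infty$ extends to a positively semibounded representation of
$G^\infty\rtimes_\alpha\R$.
\end{prop}

\begin{proof}
If $X(G)$ is not discrete, choose $\mu_n\in X(G)$ with
$0<\|\mu_{n+1}\|\le\|\mu_n\|/3$. Then $(s_n)\mapsto\sum_ns_n\mu_n$ is a continuous
injection $\{0,1\}^\N\to X(G)$. The corresponding multiplication representation on
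$L^2(\{0,1\}^\N)$, with respect to Haar measure, is bounded and has no
eigenvector. If $\alpha$ is trivial on $\fz$, we can let $\R$ act trivially.

If $\Delta^\vee$ is unbounded, there are distinct simple ideals $\g_n$ whose
brackets have norm at most $2^{-n}$. Let $\pi_n$ be the representation
$\Ad\oplus\1$ on $(\g_n)_\C\oplus\C$, and $\Omega_n:=(v_n,1)/\sqrt2$ for a unit
vector $v_n$. As $\sum_n\|d\pi_n\|\le1$, the infinite tensor product
$\pi:=\bigotimes_n(\pi_n,\Omega_n)$ exists and is bounded. The projection $p_n$
onto the summand $\C$ in the $n$th factor is the projection onto the
$\g_n$-fixed vectors, so it is central in $\pi(G)''$. An irreducible
subrepresentation would lie in the range of all $q_n$ for some choice of
$q_n\in\{p_n,\1-p_n\}$. But $\|q_n\Omega_n\|^2=\frac12$, so that
$q_1\cdots q_n\to0$ strongly.

If $D$ is bounded on $\g_n$, put $K_n:=(-iD-s_n)\oplus0$, where $s_n$ is the
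minimum of the spectrum of $-iD$ on $(\g_n)_\C$. Choose $v_n$ with
$\|K_n\Omega_n\|\le2^{-n}$. Then $\bigotimes_ne^{itK_n}$ is a unitary one-parameter
group with positive generator that implements $\alpha$. As $\pi$ is bounded, the
resulting representation is smooth and positively semibounded.
\end{proof}

\subsection{Decomposing semibounded representations}\label{ss:33}

\begin{thm}[Discrete decomposition]\label{thm:main}
For a connected Hilbert--Lie group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Delta^\vee$ is bounded and $X(G)$ is discrete.
\item[\rm(b)] Each bounded unitary representation of $G$ decomposes as a direct sum
of irreducible representations.
\item[\rm(c)] For every flow $\alpha$, each semibounded projective representation
of $G^\infty\rtimes_\alpha\R$ restricts on $G^\infty$ to a direct sum of
irreducible projective representations.
\end{itemize}
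If these conditions hold, every positively semibounded $\pi$ is of the form
$\bigoplus_i\pi_i\otimes\nu_i$. Here $\nu_i$ is a norm continuous representation of
$\widehat G/G^\sharp\cong\R$, and $\pi_i$ is positively semibounded with the
following properties:
\begin{itemize}
\item[\rm(i)] $\pi_i|_{G^\sharp}$ is an irreducible extremal weight representation.
\item[\rm(ii)] For some $x\in\cO_{\pi_i}$, the minimum of the spectrum of $H_x$ in
$\pi_i$ is a simple isolated eigenvalue.
\end{itemize}
\end{thm}

\begin{proof}
For the trivial flow, (c) implies (b), and (b) implies (a) by
Proposition~\ref{prop:converse}. Assume (a). Reversing time if necessary, it
remains to decompose a positively semibounded $\pi$. Subrepresentations of $\pi$
are positively semibounded, so by Zorn's Lemma it suffices to find one summand in
each non-zero $\pi$.

Choose any $x\in\cN$ as in Proposition~\ref{prop:scalar} and write
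$P_x\pi(g)P_x=\varphi(g)P_x$. Then $\varphi$ is a positive definite function on
$G^\sharp$, invariant under conjugation with $e(t):=\exp t\sigma(\bd+x)$. Its GNS
representation $(\pi_0,\cH_0,\Omega)$ therefore extends to
$\widehat G=G^\sharp\rtimes e(\R)$ in such a way that
$\pi_0(e(t))=e^{itK}$ fixes $\Omega$. The map
\[ \cH_0\otimes P_x\cH\to\cH,\qquad \pi_0(g)\Omega\otimes v\mapsto\pi(g)v
 \qquad(g\in G^\sharp) \]
is isometric. It intertwines $\pi_0\otimes\nu_0$ with $\pi$, where
$\nu_0(t):=e^{itH_x}|_{P_x\cH}$. As $\nu_0$ is norm continuous, $\pi_0$ is smooth
and $x\in\cO_{\pi_0}$.

The image of $\Omega^\perp\otimes P_x\cH$ is orthogonal to $P_x\cH$, so
$H_x\ge E(x)+\delta$ on it. The spectrum of $H_x$ on $P_x\cH$ has minimum $E(x)$.
Hence $K\ge\delta$ on $\Omega^\perp$. This is (ii), and (i) follows from
Lemma~\ref{lem:ground}.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:converse}, the assertion of (c) for a single flow already
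implies (a), provided this flow is trivial on $\fz$ and norm continuous on the
simple ideals. Semiboundedness in (c) cannot be replaced by positivity of the
energy, as Boyer's factor representations \cite{Bo80} show for the trivial flow.
\end{rem}

\section{The irreducible representations}\label{sec:4}

In this section we assume \eqref{eq:D} and that $\alpha$ fixes a maximal abelian
subalgebra $\ft$ pointwise. For separable $\g$, the second assumption is no
restriction by Lemma~\ref{lem:approx}(c). We first prove an energy estimate in
$V_\lambda$, then integrate this module, and finally classify the irreducible
positively semibounded representations.

For $y\in\ft_\alg$ we define the additive function $\chi_y\colon\Z[\Delta]\to\R$
by $D_yx_\beta=i\chi_y(\beta)x_\beta$.

\begin{defn}
A weight $\lambda\in\cP$ is \emph{admissible} if there are $y\in\ft_\alg$, $C>0$ and
$q\in\N$ such that, for all $\beta\in\Delta$,
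\begin{equation}\label{eq:adm}
 \lambda(\beta^\vee)<0\quad\Longrightarrow\quad
 \chi_y(\beta)>0\ \text{ and }\ |\lambda(\beta^\vee)|\le C\chi_y(\beta)^q.
\end{equation}
\end{defn}

The Weyl group permutes the functions $\chi_y$, so it preserves admissibility.

\subsection{An energy estimate}

Let $\lambda$ be admissible. After an inner perturbation we may assume that $y=0$
in \eqref{eq:adm}, and we write $\chi:=\chi_0$. Since $\lambda$ is integral,
$\lambda(\beta^\vee)<0$ implies $\chi(\beta)\ge\gamma:=C^{-1/q}$. We extend
$\lambda$ by zero on the root spaces and put on $V_\lambda$
\[ A(x):=-i\big(\rho_\lambda(x)-\lambda(x)\1\big),\qquad x\in\g_\alg. \]
Let $H$ act on the weight space of $\mu$ by $\chi(\mu-\lambda)$. Then
$[H,A(x)]=-iA(Dx)$.

\begin{prop}\label{prop:energy}
For $x\in\g_\alg$ with $\|x\|\le\gamma/(4c)$, we have on $V_\lambda$
\[ H+A(x)\ge-\frac{c^2C}{\gamma}\,\|x\|\,\|D^qx\|. \]
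\end{prop}

\begin{proof}
It suffices to prove this on $F:=U(\fk_\C)v_\lambda$ for every root subalgebra
$\fk\ni x$. There are $h,\ell\in\fk\cap\ft$ with $D|_\fk=\ad h$ and
$\la\ell,\cdot\ra=-i\lambda$ on $\fk$. Then $H=A(h)$ on $F$. For each root of $\fk$,
\eqref{eq:roots} and \eqref{eq:adm} give
$|\beta(\ell)|=\frac12\|\beta\|^2|\lambda(\beta^\vee)|
\le\frac12c^2C|\chi(\beta)|^q$. Hence
\begin{equation}\label{eq:e1}
 \|[\ell,x]\|\le\tfrac12c^2C\|D^qx\|.
\end{equation}
Let $\fl$ be the centralizer of $\ell$ in $\fk$ and $\fp$ its orthogonal complement.
Let $\fp^+\subseteq\fp_\C$ be the sum of the root spaces with
$\lambda(\beta^\vee)<0$. It is $\fl$-invariant, and $F=U(\fp^+)v_\lambda$.

For $u\in\fl$ with $\|u\|\le\gamma/c$, the hermitian operator $-i\ad(h+u)$ is
non-negative on $\fp^+$, and $A(h+u)v_\lambda=0$. Applying products of eigenvectors
in $\fp^+$ to $v_\lambda$, we see that
\begin{equation}\label{eq:e2}
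 A(h+u)\ge0\quad\text{on }F.
\end{equation}

Now let $v\in F$ be a unit eigenvector for the smallest eigenvalue $e$ of $A(h+x)$.
Testing with $v_\lambda$ shows that $e\le0$. Define $\eta=\eta_\fl+\eta_\fp\in\fk$
by $\la\eta,\cdot\ra=\la v,A(\cdot)v\ra$, so that $e=\la\eta,h+x\ra$. From
\eqref{eq:e2} and $e\le0$ we get
\begin{equation}\label{eq:e3}
 \gamma\|\eta_\fl\|\le c\la\eta,h\ra\le c\|x\|\|\eta\|.
\end{equation}
As $v$ is an eigenvector of $\rho_\lambda(h+x)$, the functional
$\la\eta+\ell,\cdot\ra=-i\la v,\rho_\lambda(\cdot)v\ra$ vanishes on $[h+x,\fk]$.
This means that $[\eta+\ell,h+x]=0$, i.e., $[h,\eta]=[\eta,x]+[\ell,x]$. The
operator $\ad h$ preserves $\fl$ and $\fp$, and its eigenvalues on $\fp_\C$ have
modulus at least $\gamma$. Therefore
\[ \gamma\|\eta_\fp\|\le c\|x\|\|\eta\|+\|[\ell,x]\|. \]
Adding \eqref{eq:e3} and using $2c\|x\|\le\gamma/2$, we obtain
$\|\eta\|\le2\gamma^{-1}\|[\ell,x]\|$. Finally,
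$e\ge\la\eta,x\ra\ge-\|x\|\|\eta\|$, and \eqref{eq:e1} completes the proof.
\end{proof}

\subsection{Integration and classification}

We pass from energy estimates to the group by the method of Goodman--Wallach
\cite{GW84} and Toledano Laredo \cite{TL99}. It simplifies here because $\g_\alg$
is locally finite.

\begin{prop}\label{prop:exist}
For each admissible $\lambda$, the module $V_\lambda$ integrates to a positively
semibounded projective representation $\pi_\lambda$ of $G^\infty\rtimes_\alpha\R$ on
its completion $\cH_\lambda$. It is irreducible on $G^\infty$.
\end{prop}

\begin{proof}
Put $N:=H+\1\ge\1$ and $A(\fz):=0$. In what follows, $\lesssim$ hides constants that
do not depend on the Lie algebra elements and vectors involved. By
Proposition~\ref{prop:energy}, $\|N^{-1/2}A(x)N^{-1/2}\|\lesssim\|x\|_q$. With
$[N,A(x)]=-iA(Dx)$ this gives $\|N^{1/2}A(x)N^{-3/2}\|\lesssim\|x\|_{q+1}$. The
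Three Lines Theorem now yields $\|A(x)N^{-1}\|\lesssim\|x\|_{q+1}$. Commuting
powers of $N$ past $A(x)$, we obtain for $v\in V_\lambda$ and $n\in\N_0$
\[ \|N^nA(x)v\|\lesssim\|x\|_{q+n+1}\|N^{n+1}v\|,\qquad
 \|[N^n,A(x)]v\|\lesssim\|x\|_{q+n+1}\|N^nv\|. \]
So $A$ extends to a continuous bilinear map $\g^\infty\times\cD\to\cD$, where $\cD$
is the Fr\'echet space of smooth vectors of the selfadjoint closure of $N$.

For $x\in\fz+\g_\alg$, the unitary operator $u(x):=e^{iA(x)}$ preserves
$V_\lambda$. The second estimate and Gronwall's Lemma give
$\|N^nu(x)v\|\le\exp(C_n\|x\|_{q+n+1})\|N^nv\|$ with constants $C_n$. Together with
\begin{equation}\label{eq:duhamel}
 u(x+y)v-u(x)v=\int_0^1u(s(x+y))\,iA(y)\,u((1-s)x)v\,ds,
\end{equation}
this shows that $(x,v)\mapsto u(x)v$ extends to a continuous map
$\g^\infty\times\cD\to\cD$, for which \eqref{eq:duhamel} remains valid. Its
derivative in the direction $y$ is $\int_0^1u(sx)\,iA(y)\,u((1-s)x)v\,ds$. By
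induction, the map is therefore smooth.

For $x,y\in\fz+\g_\alg$ of small Hilbert norm, the representation theory of the
root subalgebras gives $u(x)u(y)\in\T u(x*y)$. By continuity this holds on
$\g^\infty$, so $u$ defines a projective representation of the universal covering
group of $G^\infty$. The weight space $\C v_\lambda$ is cyclic, so the operators
$u(x)$, $x\in\g_\alg$, act irreducibly. An operator representing a central element
commutes with them, because connected compact semisimple groups have no
non-trivial characters. Hence it is scalar, and the projective representation
descends to $G^\infty$.

The relation $e^{itH}u(x)e^{-itH}=u(e^{tD}x)$ extends it to
$G^\infty\rtimes_\alpha\R$. All rays in $\cD$ have smooth orbit maps. As $\cD$ is
invariant, it is a core for all generators. The estimate of
Proposition~\ref{prop:energy} extends by continuity to $\g^\infty$ and $\cD$, so
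that $0\in\cO_{\pi_\lambda}$.
\end{proof}

\begin{thm}[Classification]\label{thm:class}
Assume \eqref{eq:D} and that $\alpha$ fixes $\ft$ pointwise. Then
$\lambda\mapsto\pi_\lambda$ induces a bijection from the set of $\cW$-orbits of
admissible weights onto the set of equivalence classes of irreducible positively
semibounded projective representations of $G^\infty\rtimes_\alpha\R$.
\end{thm}

\begin{proof}
Let $\pi$ be irreducible and positively semibounded. In the proof of
Theorem~\ref{thm:main} we then have $\pi=\pi_0\otimes\nu_0$ with $\nu_0$
one-dimensional. Thus $P_x$ has rank one for every $x\in\cN$. Since $\cN$ is open,
we may choose $x\in\fz+\g_\alg$. Since $A(\fz)$ is scalar, we may then discard the
central component, so that $x$ lies in a root subalgebra $\fk$.

Write $D|_\fk=\ad h$ with $h\in\fk\cap\ft$, and choose $g\in\exp\fk$ with
$\Ad(g)(h+x)=h+y$ for some $y\in\fk\cap\ft$. As $\bd-h$ commutes with $\fk$, we get
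$\Ad(g)(\bd+x)=\bd+y$. After subtracting a constant, $H_y$ therefore satisfies the
hypotheses of Lemma~\ref{lem:ground} for some $\Omega$ and $\delta$. We apply this
lemma with $D'=D_y$ and find that $\Omega=v_\lambda$ for some $\lambda\in\cP$.

Let $\lambda(\beta^\vee)<0$. Then $\rho(x_\beta)\Omega=iB(x_\beta)$, with $B$ as in
\eqref{eq:B}, and \eqref{eq:norm} holds. So this is a non-zero eigenvector of $H_y$
in $\Omega^\perp$, with eigenvalue $\chi_y(\beta)$. Hence $\chi_y(\beta)\ge\delta$.
The continuity of $B$ provides $m\in\N$ and $C'>0$, independent of $\beta$, with
\[ \frac{2}{M^2}|\lambda(\beta^\vee)|\le\|B(x_\beta)\|^2
 \le C'(1+\chi_y(\beta))^{2m}\le C'(1+\delta^{-1})^{2m}\chi_y(\beta)^{2m}. \]
Thus $\lambda$ is admissible.

The module $V_\lambda$ determines the projective representation on a dense subgroup
of $G^\infty$, hence on $G^\infty$. By Schur's Lemma it also determines the
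operators implementing $\alpha$ up to phases. So $\pi\cong\pi_\lambda$, and
$\pi_\lambda\cong\pi_\mu$ if $\mu\in\cW\lambda$. Conversely, an equivalence of
$\pi_\lambda$ and $\pi_\mu$ intertwines the unique lifts $\rho$ on $\g_\alg$. Then
$V_\lambda$ and $V_\mu$ have the same weights, so that $\mu\in\cW\lambda$.
\end{proof}

\begin{ex}
Let $G=\U_2(\ell^2(\Z))$ and let $\alpha_t$ be conjugation with
$\mathrm{diag}(e^{itj})_{j\in\Z}$. Every non-increasing sequence
$\lambda\colon\Z\to\Z$ with bounded steps is admissible. This includes unbounded
weights such as $\lambda_j=-j$. For those, $\pi_\lambda$ is not continuous in the
topology of $G$. Indeed, the rotation $g$ by the angle $t$ in the $(j,k)$-plane
satisfies
$|\la v_\lambda,\pi_\lambda(g)v_\lambda\ra|=|\cos t|^{|\lambda_j-\lambda_k|}$. So the
bounded weights considered in \cite[\S5]{NR24} do not give all irreducible
semibounded projective representations.
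\end{ex}

\section{Central extensions of the Hilbert--Schmidt group}\label{sec:5}

We now take $G=\U_2(\sH)$ for a separable infinite-dimensional complex Hilbert
space, and $\alpha_t(g)=e^{it\hh}ge^{-it\hh}$ for a selfadjoint operator $\hh$. The
continuous $2$-cocycles on $\g$ are given by bounded selfadjoint operators $\bb$
(\cite[\S4.2]{NR24}). We say that a projective representation of
$G^\infty\rtimes_\alpha\R$ \emph{has cocycle} $\bb$ if, for a suitable section
$\sigma$,
\begin{equation}\label{eq:cocycle}
 [iA(x),iA(y)]=iA([x,y])+\tr(\bb[x,y])\1\quad\text{for}\quad x,y\in\g^\infty.
\end{equation}
As usual for double extensions, we require the cocycle to be invariant, in the
sense that $\bb$ commutes with all $e^{it\hh}$. We write $B_2(\sH)$ for the space of
Hilbert--Schmidt operators.

\begin{thm}[Cocycles of semibounded representations]\label{thm:cocycle}
Let $\bb$ be bounded and selfadjoint and commute with all $e^{it\hh}$. A non-zero
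semibounded projective representation of $\U_2(\sH)^\infty\rtimes_\alpha\R$ with
cocycle $\bb$ exists if and only if
\[ \bb\in f(\hh)+\R\1+B_2(\sH) \]
for a bounded monotone function $f\colon\R\to\Z$ that is constant near each point of
the essential spectrum of $\hh$.
\end{thm}

\begin{proof}
Replacing $\hh$ by $-\hh$ reverses time. So it suffices to treat positively
semibounded representations and non-increasing functions.

Let $f$ be given. The parts of $\Spec(\hh)$ on which $f$ takes its finitely many
values have positive distance from each other. Apply Lemma~\ref{lem:approx}(c) in
each eigenspace of $f(\hh)$. This gives a small inner perturbation
$\hh'=\mathrm{diag}(h_j)$ of $\hh$, in a basis in which
$f(\hh)=\mathrm{diag}(\lambda_j)$, and a $\gamma>0$ such that
\begin{equation}\label{eq:gap}
 \lambda_j<\lambda_k\quad\Longrightarrow\quad h_j-h_k\ge\gamma.
\end{equation}
Being bounded, $\lambda$ is admissible, and $\pi_\lambda$ has cocycle $f(\hh)$.
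Adding a multiple of $\1$ to $\bb$ does not affect \eqref{eq:cocycle}, and adding a
Hilbert--Schmidt operator amounts to a change of $\sigma$.

Conversely, let $\pi$ have cocycle $\bb$. By Theorem~\ref{thm:main} we may assume
that $\pi$ is irreducible. By Lemma~\ref{lem:approx}(c) and
Theorem~\ref{thm:class}, we have $\pi=\pi_\lambda$ for an orthonormal basis $(e_j)$
that diagonalizes some $\hh'=\hh+T=\mathrm{diag}(h_j)$ with $iT\in\g^\infty$. Here
$(\lambda_j)$ is a sequence of integers satisfying \eqref{eq:gap}. By
\eqref{eq:cocycle}, $y\mapsto iA(y)+\tr(\bb y)\1$ is a representation of
$\g_\alg$, so it equals $\rho_\lambda$. Taking expectation values in $v_\lambda$, we
see that $y\mapsto\lambda(y)-\tr(\bb y)$ is continuous on $\g_\alg$ for the topology
of $\g^\infty$. For some $m$, this implies
\[ (\lambda_j-\bb_{jj})_j\in\R1+\ell^2\qquad\text{and}\qquad
 \sum_{j\ne k}\frac{|\bb_{jk}|^2}{(1+|h_j-h_k|)^{2m}}<\infty. \]
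In particular, $\lambda$ is bounded. As $[\hh',\bb]=[T,\bb]$ is Hilbert--Schmidt, we
also have $\sum_{j,k}|h_j-h_k|^2|\bb_{jk}|^2<\infty$. The two sums together show
that the off-diagonal part of $\bb$ is Hilbert--Schmidt. Hence
$\bb\in\mathrm{diag}(\lambda_j)+\R\1+B_2(\sH)$.

By \eqref{eq:gap}, $\lambda_j=f(h_j)$ for a bounded non-increasing
$f\colon\R\to\Z$ whose jumps lie in gaps of $\Spec(\hh')$. The spectrum of $\hh$ is
discrete in these gaps, so we may place the jumps outside of $\Spec(\hh)$ as well.
Then $f$ is Lipschitz on the union of the two spectra, say with constant $L$. By the
Spectral Theorem,
\[ \|(f(\hh)-\lambda_j)e_j\|\le L\|(\hh-h_j)e_j\|=L\|Te_j\|. \]
Therefore $f(\hh)-\mathrm{diag}(\lambda_j)\in B_2(\sH)$.
\end{proof}

For unitary representations, the analog of the following condition is that $\hh$
be semibounded (\cite[\S5.2]{NR24}).

\begin{cor}\label{cor:ess}
The group $\U_2(\sH)^\infty\rtimes_\alpha\R$ has a semibounded projective
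representation that is non-trivial on $\U_2(\sH)^\infty$ if and only if the
essential spectrum of $\hh$ is not all of $\R$.
\end{cor}

\begin{proof}
If the essential spectrum is $\R$, then \eqref{eq:gap} forces $\lambda$ to be
constant, so that $\rho_\lambda=0$ for every summand in Theorem~\ref{thm:main}.
Otherwise $\Spec(\hh)\ne\R$. If $\hh$ is semibounded, take the identical
representation on $\sH$. If not, choose $s\notin\Spec(\hh)$ and apply the
construction above to the characteristic function of $(-\infty,s)$.
\end{proof}

\section{Perspectives}

Theorem~\ref{thm:main} is a statement about all flows at once. For one particular
flow with unbounded generator, \eqref{eq:D} need not be necessary. For example, let
$\g$ be a weighted sum of copies of $\fu_2(\sH)$ with unbounded coroots, and use on
each copy an operator $\hh$ with spectrum $\R$. By Corollary~\ref{cor:ess}, all
semibounded projective representations are then trivial on $G^\infty$.

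\begin{prob}
For a group $G$ that violates \eqref{eq:D}, describe the flows for which all
semibounded projective representations still decompose discretely.
\end{prob}

For non-separable $\g$, Theorem~\ref{thm:main} shows that all summands are extremal
weight representations. Theorem~\ref{thm:class} parametrizes them only if some inner
perturbation of $\alpha$ fixes a maximal abelian subalgebra.

\appendix

\section{Slices and concave functions}

We use Asplund's Theorem \cite{As68}: a continuous concave function on a non-empty
open convex subset of a Hilbert space is Fr\'echet differentiable on a dense set.
The following is the standard consequence for slices, in a form that is stable
under small perturbations.

\begin{lem}\label{lem:app}
Let $(f_i)$ be a non-empty family of real affine functions on a real pre-Hilbert
space, with linear parts $\Phi_i$. Suppose that $E:=\inf_if_i$ is bounded below on
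an open ball $\mathcal B$. Then $E$ is continuous on $\mathcal B$. For each $\eta>0$
there are $\delta>0$ and a non-empty open set $\cN\subseteq\mathcal B$ such that
\[ x\in\cN,\quad f_i(x),f_j(x)\le E(x)+\delta
 \quad\Longrightarrow\quad\|\Phi_i-\Phi_j\|\le\eta. \]
\end{lem}

\begin{proof}
Each $\Phi_i$ is bounded below on $\mathcal B$, hence continuous, so we may pass to
the completion. On $\mathcal B$, the function $E$ is concave and bounded, hence
locally Lipschitz. Let $x_0\in\mathcal B$ be a point of Fr\'echet
differentiability. For a sufficiently small $s>0$, the function $E$ is Lipschitz on
the ball of radius $2s$ around $x_0$, and
\[ \sup_{\|y\|\le1}\big(2E(x)-E(x+sy)-E(x-sy)\big)<\eta s/3 \]
holds for $x=x_0$. It then holds on an open neighborhood $\cN$ of $x_0$. Put
$\delta:=\eta s/3$. For $x,i,j$ as in the statement and $\|y\|\le1$, we have
\[ E(x+sy)\le E(x)+\delta+s\Phi_i(y),\qquad E(x-sy)\le E(x)+\delta-s\Phi_j(y). \]
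Adding these inequalities gives $s(\Phi_j-\Phi_i)(y)\le\eta s/3+2\delta=\eta s$.
\end{proof}

\end{document}
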